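\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\bs}{\backslash}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{An embedding theorem for subgroup separable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every countable subgroup separable (LERF) group embeds in a $2$-generator subgroup separable group. The corresponding result for residual finiteness is a theorem of Wilson from 1980. More generally, we embed any countable residually finite group $A$ in a $2$-generator group in which every non-separable finitely generated subgroup contains a conjugate of a non-separable finitely generated subgroup of $A$. A single embedding therefore preserves subgroup separability, cyclic subgroup separability and abelian subgroup separability. The construction uses a direct limit of tree products.
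\end{abstract}

\section{Introduction}

In 1949 Higman, Neumann and Neumann \cite{HNN} proved that every countable group is a subgroup of a $2$-generator group. Their theorem raises the problem of deciding which properties of the countable group can be retained by the larger one. B.~H.~Neumann and H.~Neumann \cite{NN} showed that solubility can be retained, and Wilson \cite[Theorem A]{Wilson} showed that every countable residually finite group embeds in a $2$-generator residually finite group.

A subgroup is \emph{separable} if it is closed in the profinite topology, and a group is \emph{subgroup separable}, or \emph{LERF}, if all its finitely generated subgroups are separable. This strengthening of residual finiteness was established for free groups by M.~Hall \cite{MHall}, and it has been important in low-dimensional topology since the work of Scott \cite{Scott}. It passes to subgroups, so it is natural to ask whether Wilson's theorem holds for it: is every countable LERF group contained in a finitely generated LERF group? As far as we know, this has remained open.

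The difficulty is that the usual embedding constructions destroy subgroup separability. An amalgamated product of LERF groups need not be LERF, even if the amalgamated subgroup is cyclic \cite{Rips}. Wreath product constructions such as that of \cite{NN} produce two commuting copies of the given group, and the direct product of two non-abelian free groups is not LERF \cite{AG}. Nevertheless the answer is positive.

\begin{theorem}\label{T1}
Every countable LERF group embeds in a $2$-generator LERF group.
\end{theorem}

We obtain this from a statement about all countable residually finite groups. It says that the larger group can be chosen so that every failure of separability comes from the smaller one.

\begin{theorem}\label{T2}
Let $A$ be a countable residually finite group. Then $A$ embeds in a group $G$ such that
\begin{enumerate}[(a)]
\item $G$ is generated by two elements of finite order;
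\item every finitely generated subgroup of $G$ that is not separable in $G$ contains a conjugate of a finitely generated subgroup of $A$ that is not separable in $A$.
\end{enumerate}
\end{theorem}

Part (b), applied to the trivial subgroup, recovers the result of Wilson quoted above. It also covers the usual properties that lie between residual finiteness and LERF. Let $\XX$ be a class of groups closed under isomorphisms and subgroups. Call a group \emph{$\XX$-separable} if each of its finitely generated subgroups belonging to $\XX$ is separable.

\begin{theorem}\label{T3}
Every countable residually finite group $A$ embeds in a $2$-generator group that is $\XX$-separable for every such class $\XX$ for which $A$ is $\XX$-separable.
\end{theorem}

One may take for $\XX$ the class of cyclic, abelian, polycyclic or free groups. We also obtain a $2$-generator LERF group that contains every finitely presented LERF group (Corollary \ref{universal}).

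\medskip
The main construction is a direct limit of epimorphisms $\G_0\to\G_1\to\cdots$ between tree products containing $A$. Each epimorphism brings one more involution of $A$ into the subgroup generated by four fixed elements, and the price is that a finite edge group becomes larger. Sequences of this kind go back to Dunwoody's inaccessible group \cite{Dun93} and his folding sequences \cite{Dun98}. The new point is to choose the folds so that finitely generated subgroups are separable in the limit. As in \cite{MHall,GKM}, we treat separability by means of permutation actions, which we assemble from precovers in the manner of Gitik \cite{Gitik}.

Section 2 contains two lemmas on permutation actions. In Section 3 we reduce the problem to groups that have many involutions. The groups $\G_n$ are defined in Section 4. Section 5 contains the central argument, which gives an embedding in a $4$-generator group. In Section 6 we lower the number of generators to two and deduce the three theorems.

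\section*{Notation}

Groups act on sets on the right, and on their Bass--Serre trees on the left. For tree products and their trees we refer to \cite{Serre}. An involution is an element of order exactly $2$. A subgroup of $\G$ has a fixed point in the coset space $H\bs\G$ if and only if it is conjugate to a subgroup of $H$.

A \emph{filtration} of a group $A$ is a family $\NN$ of normal subgroups of finite index that is directed downwards and has trivial intersection. A subgroup $S\le A$ is \emph{$\NN$-closed} if $S=\bigcap_{N\in\NN}SN$. If $A$ is residually finite and $\NN$ consists of all its normal subgroups of finite index, this means that $S$ is separable.

We use the following known results.
\begin{enumerate}[(F1)]
\item Finitely generated virtually free groups are LERF \cite{MHall}.
\item A free product of two LERF groups amalgamated over a finite subgroup is LERF \cite{AG}.
\item Finitely generated metabelian groups are residually finite \cite{PHall}.
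\item No group is the union of finitely many cosets of subgroups of infinite index \cite{Neumann}.
\end{enumerate}

\section{Preliminaries}

We begin by expressing separability in terms of actions, and then give two ways of modifying an action.

\begin{df}[Witness]
Let $H$ be a finitely generated subgroup of a group $\G$ and let $g\in\G$. A \emph{witness} for $(H,g)$ is a $\G$-set with a base point that is fixed by $H$ and moved by $g$.
\end{df}

Thus $(H,g)$ has a witness if and only if $g\notin H$, and $H$ is separable if and only if $(H,g)$ has a finite witness for every $g\notin H$.

\begin{obs}\label{local}
Let $X$ be a witness with base point $x_0$. Write $g$ and finitely many generators of $H$ as words in a symmetric generating set of $\G$. For a tree product we always use the union of the vertex groups. Reading these words from $x_0$ involves finitely many \emph{steps} $y\mapsto yu$, where $u$ is a letter. A \emph{support} of $X$ is a finite set $Y\subseteq X$ containing $x_0$ and both ends of every step. If $\iota$ is an injection of $Y$ into a $\G$-set $X'$ and $\iota(yu)=\iota(y)u$ for every step, then $X'$ is a witness for $(H,g)$ with base point $\iota(x_0)$.
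\end{obs}

\begin{df}[Conservative embedding]
An embedding $A\le B$ is \emph{conservative} if every finitely generated subgroup of $B$ that is not separable in $B$ contains a conjugate of a finitely generated subgroup of $A$ that is not separable in $A$.
\end{df}

A composite of conservative embeddings is conservative. If $A\le B$ is conservative and $A$ is residually finite, then so is $B$.

\begin{df}[Precover]
Let $\G$ be a tree product over a finite tree, with vertex groups $\G_v$ and edge groups $\G_e$. A \emph{precover} consists of a $\G_v$-set $X_v$ for each vertex, a $\G_e$-set $X_e$ for each edge, and a $\G_e$-equivariant injection $X_e\to X_v$ whenever $v$ is an end of $e$.
\end{df}

\begin{lemma}\label{completion}
For every precover there are a $\G$-set $X$ and equivariant injections $X_v\to X$ and $X_e\to X$, compatible with the given ones, with the following property. Call a $\G_v$-orbit (respectively, a $\G_e$-orbit) of $X$ old if it lies in $X_v$ (respectively, $X_e$), and new otherwise. To each new $\G_v$-orbit $O$ one can assign an edge $e$ at $v$ and a $\G_e$-orbit contained in $O$, called the root of $O$, so that
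\begin{enumerate}[(a)]
\item the $\G_v$-stabiliser of each point of the root lies in $\G_e$;
\item for each edge $e$, every new $\G_e$-orbit is the root of one of the two orbits, at the ends of $e$, that contain it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ have ends $u,v$, and consider a $\G_e$-orbit of $X_u$ outside the image of $X_e$. It is isomorphic to $S\bs\G_e$ for some $S\le\G_e$. Add a copy of it to $X_e$, add $S\bs\G_v$ to $X_v$, and extend the two injections in the natural way. Declare $S\bs\G_e$ to be the root of $S\bs\G_v$. Do this simultaneously for all $u$, all $e$ and all such orbits, and repeat the procedure countably many times. In the union all the injections are bijections. As the underlying graph is a tree, they identify all the sets with one set $X$, on which the actions of the vertex groups agree on the edge groups. Properties (a) and (b) hold by construction.
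\end{proof}

We call $X$ the \emph{completion} of the precover.

\begin{lemma}\label{approx}
Let $\NN$ be a filtration of $A$, let $N\in\NN$, let $Q$ be a periodic abelian group and put $V=A\times Q$. Let $X$ be a $V$-set such that every finitely generated subgroup of $A$ with a fixed point in $X$ is $\NN$-closed. Let $Y\subseteq X$ and $F\subseteq V$ be finite. Then for all sufficiently small $L\in\NN$ there are a $V/L$-set $X'$ with finitely many orbits and a $Q$-equivariant injection $\iota\colon YQ\to X'$ such that
\begin{enumerate}[(a)]
\item $\iota(yv)=\iota(y)v$ whenever $y,yv\in Y$ and $v\in F$;
\item if $N$ fixes $y\in YQ$, then $N$ fixes $\iota(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finitely many orbits meeting $Y$ can be treated separately, so let $X=S\bs V$. If $N\le S$, take $X'=X$ and any $L\le N$. Otherwise $N$ fixes no point and (b) is vacuous.

For $y\in Y$ choose $v_y\in V$ with $y=Sv_y$, and put $U=\{v_yv_{y'}^{-1}\mid y,y'\in Y\}$. Let $S_1\le S$ be generated by the elements $v_yvv_{yv}^{-1}$, for $y$ and $v$ as in (a), together with one element of each non-empty set $S\cap uQ$ with $u\in U$. Put $S_0=(S\cap Q)S_1$. Then $S_0\cap uQ=S\cap uQ$ for all $u\in U$.

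Since $S_1$ is finitely generated, it lies in $A\times R$ for some finite $R\le Q$. Hence $S_1\cap A$ has finite index in $S_1$, so it is finitely generated and therefore $\NN$-closed. It follows that $S_1=\bigcap_{L\in\NN}S_1L$. The sets $uQ\cap(A\times R)$ are finite, so for all small $L$ we have $S_1L\cap uQ=S_1\cap uQ$ for every $u\in U$. Multiplying by $S\cap Q$ gives
\[
S_0L\cap uQ=S\cap uQ\qquad(u\in U).
\]
Put $X'=S_0L\bs V$ and $\iota(yq)=S_0Lv_yq$. The displayed equalities say that $\iota$ is well defined and injective, and (a) holds by the choice of $S_1$.
\end{proof}

\section{Adjoining involutions}

The folds of Section 4 apply only to involutions. In this section we show that any element can be made a product of involutions by a conservative embedding. For a group $A$ and $a\in A$ put
\[
A[a]=\gen{A,s_1,\dots,s_{12}\mid s_1^2=\dots=s_{12}^2=1,\ s_1\cdots s_{12}=a}.
\]
Every permutation is a product of two permutations of order at most $2$ that fix all its fixed points, as one sees by using two reflections of each cycle. Hence every action of $A$ on a set extends to $A[a]$, and if $a$ acts trivially the $s_i$ may be taken to act trivially. In particular $A$ embeds in $A[a]$. The $s_i$ are involutions, since there is a homomorphism to $C_2$ that kills $A$ and none of the $s_i$.

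The next lemma is a relative of Gitik's theorem on cyclic amalgams of a LERF group with a free group \cite{Gitik}. The first step of its proof is a perimeter argument in the sense of McCammond and Wise \cite{MW}.

\begin{lemma}\label{adjoin}
If $A$ is residually finite, the embedding $A\le A[a]$ is conservative.
\end{lemma}

\begin{proof}
Let $H\le A[a]$ be finitely generated and contain no conjugate of a non-separable finitely generated subgroup of $A$. Let $g\notin H$. Choose a support of the witness $X=H\bs A[a]$ for the generating set $A\cup\{s_1,\dots,s_{12}\}$. Let $F\subseteq A$ consist of $a$ and the letters from $A$ that occur in the steps. We construct a finite witness.

\medskip\noindent\emph{Step 1.} A \emph{dart} is a pair $(x,i)$ with $x\in X$ and $1\le i\le12$, and its reverse is $(xs_i,i)$. The \emph{track} of $x$ is the set of twelve darts $(xs_1\cdots s_{i-1},i)$. The tracks partition the darts. Let $\Delta$ consist of the darts at the points of the support and their reverses. If a track has at least $7$ of its darts in $\Delta$, but not all of them, add the missing darts and their reverses to $\Delta$. Consider the number of darts of $\Delta$ lying on tracks not contained in $\Delta$. The operation removes at least $7$ darts from this count and adds at most $5$, so the process stops. Now $\Delta$ is finite and closed under reversal, and a track not contained in $\Delta$ has at most $6$ darts in $\Delta$. Let $Y$ be the set of first coordinates of the darts of $\Delta$.

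\medskip\noindent\emph{Step 2.} Apply Lemma \ref{approx} to $Y\cup Ya^{-1}$ and $F$, with $Q=1$ and the filtration by all normal subgroups of finite index. We obtain a finite $A$-set $X'$, and we identify $Y\cup Ya^{-1}$ with its image in $X'$. For $x\in Y$ the point $xa^{-1}$ is the same in $X$ and in $X'$. We shall enlarge $X'$ by finitely many \emph{spare} points, all fixed by $A$.

Define partial permutations $\sigma_1,\dots,\sigma_{12}$ of $X'$, each equal to its own inverse, as follows. Let $y\in Y$. If $(y,i)\in\Delta$, put $y\sigma_i=ys_i$. If not, let $\sigma_i$ interchange $y$ with a new spare point, called a \emph{tip of type $i$}. Let $Y_1$ be the union of $Y$ and the tips. Finally let $\sigma_{11}$ and $\sigma_{12}$ fix every tip at which they are not yet defined, so that both permute $Y_1$.

\medskip\noindent\emph{Step 3.} We extend $\sigma_1,\dots,\sigma_{10}$ so that
\begin{equation}\label{good}
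(xa^{-1})\sigma_1\cdots\sigma_{12}=x\qquad\text{for all }x\in Y_1.
\end{equation}
This already holds if $x\in Y$ and the track of $xa^{-1}$ lies in $\Delta$. For any other $x\in Y_1$, walk forwards from $xa^{-1}$ by $\sigma_1,\sigma_2,\dots$ and backwards from $x$ by $\sigma_{12},\sigma_{11},\dots$, for as long as these are defined. Let $\alpha$ and $\beta$ be the numbers of moves made. A walk that moves from $Y$ to a tip cannot leave that tip. Also $\beta\ge2$.

If $x\in Y$, the moves of the two walks inside $Y$ correspond to distinct darts of $\Delta$ on the track of $xa^{-1}$, so there are at most $6$ of them. The forward walk makes at most one further move and the backward walk at most two. If $x$ is a tip, then $xa^{-1}=x$. A walk that enters $Y$ from $x$ follows a track not contained in $\Delta$, so it makes at most $6$ moves inside $Y$. Thus $\alpha\le8$ and $\beta=2$ if $x$ has type $1$, while $\alpha=0$ and $\beta\le10$ for the other types. In every case
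\[
\alpha\le8,\qquad\beta\ge2,\qquad\alpha+\beta\le10.
\]

Let $p$ and $p^*$ be the points where the forward and backward walks stop. Join $p$ to $p^*$ by a path whose interior vertices are new spare points and whose edges are successive transpositions added to $\sigma_{\alpha+1},\dots,\sigma_{12-\beta}$. This path has length at least $2$ and uses only indices at most $10$. All these paths can be added at once, provided that the pairs $(p,\alpha+1)$ and $(p^*,12-\beta)$, as $x$ varies, are all distinct.

A pair of the first kind determines $x$, since the walk can be reversed, and so does a pair of the second kind. Suppose that $(p,i)$ is of both kinds. Then $2\le i\le9$, and $p\notin Y$ because $\sigma_i$ is undefined at $p$. The point $p$ is reached forwards by $\sigma_{i-1}$ and backwards by $\sigma_{i+1}$. It is therefore a tip of both types $i-1$ and $i+1$, which is impossible. So \eqref{good} can be arranged.

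\medskip\noindent\emph{Step 4.} Extend each $\sigma_i$ by the identity to all of $X'$. By \eqref{good}, the permutation $r=(\sigma_1\cdots\sigma_{12})^{-1}a$ fixes $Y_1$ pointwise. Write $r=r_1r_2$, where $r_1^2=r_2^2=1$ and both factors fix $Y_1$ pointwise. They commute with $\sigma_{11}$ and $\sigma_{12}$, which move only points of $Y_1$. Hence
\[
\sigma_1,\ \dots,\ \sigma_{10},\ \sigma_{11}r_1,\ \sigma_{12}r_2
\]
have order at most $2$ and product $a$. This makes $X'$ a finite $A[a]$-set, and it is a witness by Remark \ref{local}.
\end{proof}

\begin{prop}\label{tower}
Every countable residually finite group $A_0$ embeds in a countably infinite group $A$ having a filtration $\NN$ of the form $A=N_0\ge N_1\ge\cdots$ such that
\begin{enumerate}[(a)]
\item each $N_k$ is generated by involutions;
\item every finitely generated subgroup of $A$ that is not $\NN$-closed contains a conjugate of a non-separable finitely generated subgroup of $A_0$.
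\end{enumerate}
\end{prop}

\begin{proof}
We construct groups $A_j$ and actions of $A_j$ on finite sets $X_1,\dots,X_j$. At step $j\ge1$ choose $b_j\in A_{j-1}$ and put $A_j=A_{j-1}[b_j]$. Extend the actions on $X_1,\dots,X_{j-1}$ to $A_j$, letting the new involutions act trivially on each $X_i$ on which $b_j$ does. Then choose a finitely generated $S_j\le A_j$ and $g_j\in A_j$. Let $X_j$ be a finite witness for $(S_j,g_j)$ in $A_j$ if there is one, and a point otherwise. Put $A=\bigcup_jA_j$. By a diagonal enumeration we may arrange that every element of $A$ occurs infinitely often as $b_j$, and that every pair formed by a finitely generated subgroup and an element of $A$ occurs as some $(S_j,g_j)$.

Let $N_k$ be the kernel of the action of $A$ on $X_1\sqcup\dots\sqcup X_k$. If $b\in N_k$, choose $j>k$ with $b_j=b$. The twelve involutions added at step $j$ lie in $N_k$ and have product $b$, which proves (a).

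Let $S\le A$ be finitely generated and contain no conjugate of a non-separable finitely generated subgroup of $A_0$. By Lemma \ref{adjoin}, $S$ is separable in every $A_j$ that contains it. If $g\notin S$ and $(S,g)=(S_j,g_j)$, then $X_j$ is a witness, so $g\notin SN_j$. This proves (b). The case $S=1$ shows that $\bigcap_kN_k=1$.
\end{proof}

\section{Folding tree products}

In this section we define the groups $\G_n$ and the epimorphisms between them. Each epimorphism introduces a finite group of the following kind.

\begin{df}[Block]
Let $p$ be an odd prime. A \emph{$p$-block} is a finite group $M$ with elements $c,t,m$ such that $c$ has order $p$, $t$ is an involution commuting with $c$, and $M=\gen{c,d}$, where $d=m^{-1}cm$.
\end{df}

\begin{lemma}\label{blocks}
There is a $p$-block for every odd prime $p$. For $p=3$ there is one in which the subgroups $P=\gen{t,d}$ and $P_0=\gen{d,tdt}$ satisfy
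\begin{equation}\label{block}
tdt\notin\gen d,\qquad t\notin P_0,\qquad P\cap\gen{c,t}=\gen t.
\end{equation}
\end{lemma}

\begin{proof}
For $p\ge5$ take $c=(1,\dots,p)$, $d=(p,\dots,2p-1)$ and $t=(p+1,p+2)(p+3,p+4)$ in the alternating group $M$ of degree $2p-1$. The group $\gen{c,d}$ is transitive and contains a cycle of prime length greater than half the degree, so it is primitive. It contains the $3$-cycle $[c,d]$, so it equals $M$ by Jordan's theorem. Since $c$ commutes with a transposition, $c$ and $d$ are conjugate in $M$.

For $p=3$ let $M$ be the group of order $168$ of all maps $x\mapsto\xi x^{2^i}+\eta$ of $\mathbb F_8$ with $\xi\neq0$. Choose $\mu\ne0,1$ with $\operatorname{Tr}(\mu^{-1})=1$, and choose $\nu\notin\{0,1,\mu,\mu+1\}$. Put
\[
c\colon x\mapsto x^2,\qquad t\colon x\mapsto x+1,\qquad m\colon x\mapsto\mu x+\nu.
\]
The $\mathbb F_2$-linear part of $d$ is $\lambda(x)=x^2/\mu$. The subgroups $\gen c$ and $\gen\lambda$ are distinct and have order $3$. They therefore generate the whole group of linear parts, which has order $21$ and acts irreducibly on the translations. So $\gen{c,d}$ either is $M$ or has order $21$. An affine group of odd order over $\mathbb F_2$ has a fixed point, namely the sum of an orbit. The fixed sets $\{0,1\}$ of $c$ and $\{\nu,\nu+\mu\}$ of $d$ are disjoint. Hence $\gen{c,d}=M$.

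The map $tdt$ is $d$ followed by translation by $1+\lambda(1)\ne0$, so $tdt\notin\gen d$. The subspace $U=\{x+\lambda(x)\mid x\in\mathbb F_8\}=\mu\ker\operatorname{Tr}$ is $\lambda$-invariant and contains $1+\lambda(1)$. Regarding $U$ as a group of translations, we get $P_0\le U\gen d$. Since $1\notin U$, we have $t\notin P_0$. Finally, the linear parts of the elements of $P$ lie in $\gen\lambda$, so $c\notin P$. This gives the last assertion.
\end{proof}

We fix these blocks from now on. Let $A$ be a group, let $W$ be a group with a periodic abelian subgroup $Q$, and put $V=A\times Q$. Let $W'$ be a copy of $W$. The images in $W'$ of elements and subgroups of $W$ are denoted by primes.

\begin{df}[The groups $\G_n$]\label{Gn}
Let $a_1,\dots,a_n$ be involutions of $A$, not necessarily distinct. Let $z_1,\dots,z_n\in Q$ have odd prime orders, put $Q_i=\gen{z_1,\dots,z_i}$, and assume that $z_i\notin Q_{i-1}$ for all $i$. Let $M_i$, with elements $c_i,d_i,t_i,m_i$, be a copy of the block for the order of $z_i$, and put $D_i=Q_{i-1}\times M_i$. We define $\G_n=\G_n(A)$ to be the tree product over a star with central vertex group $V$ and the following leaves:
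\begin{enumerate}[(i)]
\item $W$, amalgamated with $V$ over $Q$;
\item $W'$, amalgamated with $V$ over the finite group $Q_n$ by the relations $q=q'$;
\item for $1\le i\le n$, the group $D_i$, amalgamated with $V$ over $K_i=Q_i\times\gen{a_i}$ by identifying the two copies of $Q_{i-1}$ and putting $z_i=c_i$, $a_i=t_i$.
\end{enumerate}
\end{df}

If $L$ is a normal subgroup of $A$ containing none of the $a_i$, the same data define $\G_n(A/L)$. This is the quotient of $\G_n(A)$ by the normal closure of $L$.

Suppose that one more pair $(z_{n+1},a_{n+1})$ is given. Define
\[
\rho\colon\G_n\longrightarrow\G_{n+1}
\]
to be the identity on $V,W,D_1,\dots,D_n$ and to send $w'\in W'$ to $m_{n+1}^{-1}w'm_{n+1}$. This is a homomorphism because $m_{n+1}$ centralises $Q_n$. Note that $\rho(z_{n+1})=c_{n+1}$ and $\rho(z_{n+1}')=d_{n+1}$.

\begin{lemma}\label{generation}
The map $\rho$ is surjective. The image in $\G_n$ of the subgroup $\gen{W,W'}$ of $\G_0$ contains $W,W',D_1,\dots,D_n$, and so it contains $a_1,\dots,a_n$.
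\end{lemma}

\begin{proof}
The group $\rho(\gen{W,W'})$ contains $W$ and $\gen{c_{n+1},d_{n+1}}=M_{n+1}$. Hence it contains $D_{n+1}$ and $m_{n+1}\rho(W')m_{n+1}^{-1}=W'$. Both assertions follow, the second by induction.
\end{proof}

\begin{obs}\label{second}
Replacing $W'$ by its conjugate $\rho(W')$ gives a second decomposition of $\G_{n+1}$ as a tree product. In it the groups $W,D_1,\dots,D_{n+1}$ are attached to $V$ as before, while $\rho(W')$ is attached to $D_{n+1}$ over $\rho(Q_{n+1}')=Q_n\times\gen{d_{n+1}}$.
\end{obs}

\begin{lemma}\label{finitecase}
Suppose that $A$ is finite, and that either $W$ is finite or $W=C_3\wr\mathbb Z$ with base group $Q$. Then $\G_n$ is LERF.
\end{lemma}

\begin{proof}
By (F2) it suffices to show that $V*_QW$ is LERF, and we may assume that $W=Q\rtimes\gen\tau$ is the wreath product. Then $V*_QW=Q\rtimes\Phi$, where $\Phi=A*\gen\tau$. The maps that kill $Q$ and $A$ respectively embed this group in $\Phi\times W$. We show that $\Phi\times W$ is LERF.

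The group $\Phi$ is LERF by (F1). It is well known that $W$ is LERF, and we recall the reason. A finitely generated subgroup of $Q$ is finite, and so is separable in $W$ by (F3). A subgroup not contained in $Q$ has the form $S=(S\cap Q)\gen s$ with $Q\gen s$ of finite index in $W$. Then $S/(S\cap Q)$ is a retract of $Q\gen s/(S\cap Q)$, which is residually finite by (F3). So $S$ is separable.

Now let $S\le\Phi\times W$ be finitely generated, with projections $\Phi_0$ and $W_0$. Then $S$ is the equaliser of two homomorphisms from $\Phi_0\times W_0$ to $W_0/(S\cap W)$, and the latter group is residually finite by (F3). Hence $S$ is separable in $\Phi_0\times W_0$. Each subgroup of finite index in $\Phi_0\times W_0$ is a finite union of cosets of a product of finitely generated subgroups of $\Phi$ and $W$, so it is closed in $\Phi\times W$. Therefore $S$ is separable in $\Phi\times W$.
\end{proof}

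To use this lemma we must replace $A$ by a finite quotient. In doing so we need to preserve the following condition.

\begin{df}[Tame action]
A point of a $\G_n$-set is \emph{full} if its orbits under $Q$ and under $Q'$ are both finite. For a normal subgroup $N$ of $A$, a $\G_n$-set is \emph{$N$-tame} if $N$ fixes every full point.
\end{df}

\begin{lemma}\label{reduction}
Let $\NN$ be a filtration of $A$ and let $N\in\NN$. Let $X$ be a witness for a pair $(H,g)$ in $\G_n$, and suppose that every finitely generated subgroup of $A$ with a fixed point in $X$ is $\NN$-closed. Then there are $L\in\NN$, with $L\le N$ and $a_1,\dots,a_n\notin L$, and a witness for $(H,g)$ on which $L$ acts trivially. If $Q$ is infinite and $X$ is $N$-tame, the new witness can be taken $N$-tame.
\end{lemma}

\begin{proof}
Let $Y$ be a support of $X$. Apply Lemma \ref{approx} to the finite set $Y\cup\bigcup_iYK_i$, with $F$ consisting of $\bigcup_iK_i$ and the letters from $V$ in the steps. We obtain $L$, as small as required, together with $X'$ and $\iota$. Define a precover for $\G_n(A/L)$ by placing $X'$ at the centre, a copy of $X$ at each leaf, and $Y\G_e$ at each edge $e$. The set $Y\G_e$ is mapped to the leaf by inclusion and to the centre by $\iota$. By Remark \ref{local}, the completion is a witness.

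Suppose that $Q$ is infinite and that $X$ is $N$-tame. A full point $x$ of the completion has infinite stabilisers in $V/L$ and in $W'$. The edge between these groups has finite group $Q_n$, so $xQ_n$ is not a root and must be old. Thus $x$ comes from a point $y\in YQ_n$. The orbits $xQ$ and $xQ'$ are copies of $yQ$ and $yQ'$, so $y$ is full in $X$. Hence $N$ fixes $y$, and it fixes $x$ by Lemma \ref{approx}(b).
\end{proof}

\section{Separability in the direct limit}

Throughout this section $W=C_3\wr\mathbb Z$ and $Q$ is its base group, an infinite elementary abelian $3$-group. An infinite sequence of pairs $(z_i,a_i)$ defines a direct limit
\[
G=\varinjlim\,(\G_0\to\G_1\to\cdots),
\]
in which $V$ embeds. If the $a_i$ generate $A$, then by Lemma \ref{generation} the group $G$ is generated by two copies of $W$, and hence by four elements. Our aim is the following result.

\begin{theo}\label{four}
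Let $A$ be a countably infinite group with a filtration $\NN$ of the form $A=N_0\ge N_1\ge\cdots$, where each $N_k$ is generated by involutions. Then $A$ embeds in a $4$-generator group $G$ in which every non-separable finitely generated subgroup contains a conjugate of a finitely generated subgroup of $A$ that is not $\NN$-closed.
\end{theo}

The proof rests on two propositions. The first says that a tame witness can be carried across a suitably chosen fold. The second says that any finitely generated subgroup can be enlarged so that its coset space is tame, without changing its image in the limit.

\begin{prop}\label{fold}
Let $L\le N$ be normal subgroups of $A$ with $a_1,\dots,a_n\notin L$. Let $X$ be an $N$-tame witness for a pair $(H,g)$ in $\G_n$ on which $L$ acts trivially. Let $a\in N\setminus L$ be an involution, and let $Z$ be a subgroup of finite index in $Q$. Then there is $z\in Z\setminus Q_n$ such that, for $(z_{n+1},a_{n+1})=(z,a)$, the pair $(\rho(H),\rho(g))$ in $\G_{n+1}$ has an $N$-tame witness on which $L$ acts trivially.
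\end{prop}

\begin{proof}
We omit the subscript $n+1$ from $M,c,d,t,m$. Choose a support $Y$ that is invariant under the finite group $Q_n\times\gen a$, and put
\[
Y_0=\{y\in Y\mid yQ\text{ is finite}\},\qquad Y_0'=\{y\in Y\mid yQ'\text{ is finite}\}.
\]
Both sets are $Q_n$-invariant, and $Y_0$ is $a$-invariant. By tameness $N$, and in particular $a$, fixes $Y_0\cap Y_0'$ pointwise.

\medskip\noindent\emph{Step 1: the choice of $z$.} The elements $z\in Z$ such that $z$ fixes $Y_0$ pointwise and $z'$ fixes $Y_0'$ pointwise form a subgroup of finite index in $Q$. By (F4) we can choose $z\notin Q_n$ in this subgroup so that
\[
yz\notin Y\quad(y\in Y\setminus Y_0),\qquad yz'\notin Y\quad(y\in Y\setminus Y_0').
\]
Indeed, these conditions exclude finitely many cosets of subgroups of infinite index. Since $z$ has order $3$, distinct points of $Y$ now lie in distinct $\gen z$-orbits. The orbit $y\gen z$ has one point if $y\in Y_0$ and three points otherwise. The same holds for $z'$ and $Y_0'$.

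\medskip\noindent\emph{Step 2: an action of $D_{n+1}$.} Let $\Omega$ be the universal $M$-set with a map $j\colon Y\to\Omega$ such that $j(ya)=j(y)t$ for all $y\in Y$, $c$ fixes $j(Y_0)$ pointwise, and $d$ fixes $j(Y_0')$ pointwise. Explicitly, $\Omega$ is the disjoint union of sets $S_y\bs M$, where $y$ runs over representatives of the $\gen a$-orbits in $Y$. Here $j(y)=S_y$ and $j(ya)=S_yt$, and $S_y$ is generated by
\[
t\ \text{ if }ya=y,\qquad c\ \text{ if }y\in Y_0,\qquad d\ \text{ if }y\in Y_0',\qquad tdt\ \text{ if }ya\in Y_0'.
\]
By the universal property, the action of $Q_n$ on $Y$ induces an action on $\Omega$ that commutes with $M$. Thus $\Omega$ is a set with an action of $D_{n+1}=Q_n\times M$. By Step 1 there are well-defined maps
\[
f\colon Y\gen z\to\Omega,\quad yz^i\mapsto j(y)c^i,\qquad\qquad
f'\colon Y\gen{z'}\to\Omega,\quad y(z')^i\mapsto j(y)d^i.
\]
The first is equivariant for $K_{n+1}$. The second is equivariant for $Q_n\times\gen{z'}$, identified with $Q_n\times\gen d$.

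We claim that $f$ and $f'$ are injective. It suffices to consider the points that arise from one orbit $\{y,ya\}$, with representative $y$. Their images have the form $S_yt^\varepsilon c^i$ and $S_yt^\varepsilon d^i$ respectively. We use \eqref{block}.

\smallskip\noindent\emph{Case 1: $y\in Y_0$ and $\{y,ya\}$ meets $Y_0'$.} One of $y,ya$ is full and so is fixed by $a$. Thus $y=ya\in Y_0\cap Y_0'$, and both domains consist of one point.

\smallskip\noindent\emph{Case 2: $y\in Y_0$ and $\{y,ya\}$ does not meet $Y_0'$.} Here $S_y=\gen c$ if $ya\ne y$, and $S_y=\gen{c,t}$ if $ya=y$. The map $f$ is injective because $t\notin\gen c$. The map $f'$ is injective because $S_y\cap P$ is $1$ or $\gen t$ respectively.

\smallskip\noindent\emph{Case 3: $y\notin Y_0$.} If $ya=y$, then $S_y=P$ for $y\in Y_0'$ and $S_y=\gen t$ otherwise. So $c\notin S_y$, and $d\in S_y$ only when $y\in Y_0'$, as required. If $ya\ne y$, then $S_y$ is one of $1$, $\gen d$, $\gen{tdt}$, $P_0$. Hence $S_y\cap\gen{c,t}=1$ and $f$ is injective. Moreover $d\in S_y$ only when $y\in Y_0'$, and $tdt\in S_y$ only when $ya\in Y_0'$. Finally $S_yd^i\ne S_ytd^k$ for all $i,k$, since $t\notin P_0$. So $f'$ is injective.

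\medskip\noindent\emph{Step 3: the new witness.} We define a precover for the decomposition of $\G_{n+1}(A/L)$ given in Remark \ref{second}. Place $\Omega$ at $D_{n+1}$. Place a copy of $X$ at each other vertex, letting $\rho(W')$ act as $W'$ did. At the edges from $V/L$ to $W,D_1,\dots,D_n$ place $X$, with the identity maps. At the edge between $V/L$ and $D_{n+1}$ place $Y\gen z$, with the inclusion and $f$. At the edge between $\rho(W')$ and $D_{n+1}$ place $Y\gen{z'}$, with the inclusion and $f'$. In the completion $\widetilde X$ all the copies of $Y$ are identified. By Remark \ref{local}, $\widetilde X$ is a witness for $(\rho(H),\rho(g))$.

It remains to prove tameness. Let $x\in\widetilde X$ be full. Then $x$ has a finite $Q$-orbit, and $xm$ has a finite orbit under $m^{-1}Q'm=\rho(Q')$. Let $O=xD_{n+1}$, and consider the edge orbits $xK_{n+1}$ and $xm(Q_n\times\gen d)$ contained in it. The stabilisers of $x$ in $V/L$ and of $xm$ in $\rho(W')$ are infinite. So, by Lemma \ref{completion}, each of these edge orbits is either old or the root of $O$. They belong to different edges, so they are not both the root of $O$. Hence one of them is old. Then $O$ is old and has no root, so both are old.

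Thus $x$ comes from a point of $Y\gen z$ with finite $Q$-orbit, that is, from some $y_1\in Y_0$. Similarly $xm$ comes from some $y_2\in Y_0'$. The points $j(y_1)$ and $j(y_2)$ lie in one $M$-orbit, so $y_2\in\{y_1,y_1a\}$. Therefore $y_2\in Y_0\cap Y_0'$, and $N$ fixes $y_2$ in $X$. As $a\in N$, we get $y_1=y_2$. Hence $N$ fixes $x$.
\end{proof}

\begin{prop}\label{saturation}
Let $H$ be a finitely generated subgroup of $\G_n$ and let $N$ be a normal subgroup of $A$. There are a subgroup $H^+$ with $H\le H^+\le\G_n$ and a subgroup $Z^+$ of finite index in $Q$ such that
\begin{enumerate}[(a)]
\item $H^+\bs\G_n$ is $N$-tame;
\item if the sequence of pairs is continued so that $z_i\in Z^+$ for all $i>n$ and the $a_i$ with $i>n$ generate $N$, then $H$ and $H^+$ have the same image in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the Bass--Serre tree of $\G_n$, and let $e$ be the edge with stabiliser $Q_n$ that joins the vertices with stabilisers $V$ and $W'$. Choose a finite subtree $T_0$ containing $e$ and its translates by a finite set of generators of $H$. The set $E=\{\gamma\in\G_n\mid\gamma e\subseteq T_0\}$ is finite.

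Put $H_0=H$. If there is $\gamma_j\in E$ such that the point $H_j\gamma_j$ of $H_j\bs\G_n$ is full but not fixed by $N$, put
\[
H_{j+1}=\gen{H_j,\ \gamma_jN\gamma_j^{-1}}.
\]
No element of $E$ is used twice, so the process stops at some $H^+=H_r$. Let $Z^+$ consist of those $z\in Q$ such that both $z$ and $z'$ fix $H_j\gamma_j$ for every $j<r$. It has finite index in $Q$.

(a) The group $\gamma_jN\gamma_j^{-1}$ fixes a vertex of $T_0$. So $H^+$ is generated by elements $h$ with $hT_0\cap T_0\neq\emptyset$, and $T_1=H^+T_0$ is an $H^+$-invariant subtree. Let $H^+\gamma$ be full. Then both ends of $\gamma e$ have infinite stabilisers in $H^+$. If $\gamma e$ were not in $T_1$, the stabiliser of the end further from $T_1$ would fix the geodesic from that end to $T_1$, and hence would fix $\gamma e$. This is impossible because $Q_n$ is finite. So $\gamma\in H^+E$. Since the process has stopped, $N$ fixes $H^+\gamma$.

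(b) Let $\pi_i\colon\G_i\to G$ be the natural maps, and put $\overline H=\pi_n(H)$. Assume inductively that $\pi_n(H_j)=\overline H$ for some $j<r$, and let $x=\overline H\pi_n(\gamma_j)\in\overline H\bs G$. We must show that $N$ fixes $x$. By the definition of $Z^+$, the point $x$ is fixed by $Z^+$ and by $\pi_n((Z^+)')$.

Suppose that $\pi_i((Z^+)')$ fixes $x$ for some $i\ge n$. The group $\pi_{i+1}(M_{i+1})$ is generated by $z_{i+1}$ and $\pi_i(z_{i+1}')$, so it fixes $x$. The group $\pi_{i+1}((Z^+)')$ is conjugate to $\pi_i((Z^+)')$ by the image of $m_{i+1}$, so it fixes $x$ as well. By induction $\pi_i(M_i)$ fixes $x$ for all $i>n$. This group contains $a_i$, and therefore $N$ fixes $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Call a subgroup of $\G_n$ or of $G$ \emph{admissible} if it contains no conjugate of a finitely generated subgroup of $A$ that is not $\NN$-closed. Enumerate the elements of $A$. Enumerate also the pairs formed by a finitely generated subgroup and an element of the countable group $\G_0$.

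We choose the pairs $(z_i,a_i)$ in rounds. At each moment we have chosen $n$ of them, and we have an integer $k$ and a subgroup $Z$ of finite index in $Q$. All later choices will satisfy $a_i\in N_k$ and $z_i\in Z$. The integer $k$ only increases and $Z$ only decreases. Initially $n=k=0$ and $Z=Q$. Write $k_j$ for the value of $k$ at the start of round $j$.

In round $j$ let $(H,g)$ be the image in the current group $\G_n$ of the $j$-th pair. We perform three operations.

\begin{enumerate}[(1)]
\item Apply Proposition \ref{saturation} to $H$ and $N_k$, obtaining $H^+$ and $Z^+$. Replace $Z$ by $Z\cap Z^+$.

\item This operation is performed only if $H^+$ is admissible and $g\notin H^+$. In that case $H^+\bs\G_n$ is an $N_k$-tame witness for $(H,g)$ to which Lemma \ref{reduction} applies. We obtain $l\ge k$ with $a_1,\dots,a_n\notin N_l$ and an $N_k$-tame witness on which $N_l$ acts trivially. Choose finitely many involutions in $N_k\setminus N_l$ that generate $N_k$ modulo $N_l$. Append them to the sequence one at a time, choosing the corresponding $z_i\in Z$ by Proposition \ref{fold}.

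For the new value of $n$, the image of $(H,g)$ still has a witness on which $N_l$ acts trivially. The group $\G_n(A/N_l)$ is LERF by Lemma \ref{finitecase}, so there is a finite witness $X_j$ with the same property. Replace $k$ by $l$. Replace $Z$ by a subgroup of finite index such that both $Z$ and $Z'$ act trivially on $X_j$.

\item For each $i\le j$, the group $N_{k_i}$ is generated by the current $N_k$ together with the involutions appended since the start of round $i$. This follows from the choices made in (2). Since $N_k$ is generated by involutions, we can append finitely many involutions from $N_k$ so that the following holds for all $i\le j$: those of the first $j$ elements of $A$ that lie in $N_{k_i}$ are products of involutions appended since the start of round $i$. The corresponding elements of the infinite group $Z$ are chosen arbitrarily, subject to Definition \ref{Gn}.
\end{enumerate}

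By (3), the involutions appended from the start of round $j$ onwards generate $N_{k_j}$. In particular the sequence is infinite and the $a_i$ generate $A$, so the limit $G$ is generated by four elements. Also, the hypothesis of Proposition \ref{saturation}(b) is satisfied for every round.

Each $X_j$ is a $G$-set. Indeed, suppose that it is a $\G_i$-set on which $a_{i+1}$, $z_{i+1}$ and $z_{i+1}'$ act trivially. Let $M_{i+1}$ act trivially, and keep the actions of $V,W,W',D_1,\dots,D_i$. The relations of $\G_{i+1}$ are then satisfied, and the resulting action is compatible with $\rho$. By the way $k$ and $Z$ were changed in (2), this applies at every stage after $X_j$ is chosen.

Finally, let $\overline H$ be an admissible finitely generated subgroup of $G$ and let $\overline g\notin\overline H$. Since $\G_0\to G$ is surjective, $(\overline H,\overline g)$ is the image of the $j$-th pair for some $j$. By Proposition \ref{saturation}(b), the group $H^+$ of round $j$ has image $\overline H$. Hence $H^+$ is admissible and $g\notin H^+$. So operation (2) was performed, and $X_j$ is a finite witness for $(\overline H,\overline g)$. Thus $\overline H$ is separable.
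\end{proof}

\section{Embeddings in two-generator groups}

To pass from four generators to two, we use the construction of Section 4 once more, now with a finite cyclic group $W$ and finitely many folds.

\begin{prop}\label{two}
Let $B$ be a residually finite group generated by finitely many involutions. Then $B$ has a conservative embedding in a group generated by two elements of finite order.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be involutions generating $B$. Let $W=Q=\gen{z_1}\times\dots\times\gen{z_n}$, where the orders of the $z_i$ are distinct odd primes, and form $\G_n=\G_n(B)$. By Lemma \ref{generation}, $\G_n$ is generated by two copies of the finite cyclic group $W$.

Let $H\le\G_n$ be finitely generated and contain no conjugate of a non-separable finitely generated subgroup of $B$. Let $g\notin H$. Apply Lemma \ref{reduction} to $H\bs\G_n$ and the filtration of $B$ by all its normal subgroups of finite index. We obtain a normal subgroup $L$ of finite index such that the image of $g$ in $\G_n(B/L)$ lies outside the image of $H$. This group is LERF by Lemma \ref{finitecase}, so $(H,g)$ has a finite witness.
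\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{tower} and Theorem \ref{four} together give a conservative embedding of $A$ in a group $G_1=\gen{g_1,g_2,g_3,g_4}$. The group $B=G_1[g_1][g_2][g_3][g_4]$ is generated by $48$ involutions, and $G_1\le B$ is conservative by Lemma \ref{adjoin}. In particular $B$ is residually finite. Apply Proposition \ref{two} to $B$ and compose the three embeddings.
\end{proof}

The proof shows that the orders of the two generators can be chosen independently of $A$.

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T1}]
Let $G$ be given by Theorem \ref{T2}, and suppose that $A$ is $\XX$-separable. Let $H\le G$ be finitely generated and belong to $\XX$. Every finitely generated subgroup of $A$ that is conjugate into $H$ belongs to $\XX$, and so is separable in $A$. Hence $H$ is separable in $G$. This proves Theorem \ref{T3}. Theorem \ref{T1} is the case where $\XX$ is the class of all groups.
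\end{proof}

\begin{cor}\label{universal}
For every countable family of countable LERF groups there is a $2$-generator LERF group containing all of them. In particular, there is a $2$-generator LERF group that contains a copy of every finitely presented LERF group.
\end{cor}

\begin{proof}
Let $A$ be the free product of the family. A finitely generated subgroup and an element of $A$ lie in the free product of finitely many factors. That free product is a retract of $A$, and it is LERF by (F2). Hence $A$ is LERF, and Theorem \ref{T1} applies. The last assertion follows because there are only countably many finitely presented groups up to isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} R.~B.~J.~T.~Allenby and R.~J.~Gregorac, \emph{On locally extended residually finite groups}, in: Conference on Group Theory (Univ. Wisconsin--Parkside, 1972), Lecture Notes in Math. 319, Springer, 1973, 9--17.

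\bibitem{Dun93} M.~J.~Dunwoody, \emph{An inaccessible group}, in: Geometric Group Theory, Vol.~1, London Math. Soc. Lecture Note Ser. 181, Cambridge Univ. Press, 1993, 75--78.

\bibitem{Dun98} M.~J.~Dunwoody, \emph{Folding sequences}, Geom. Topol. Monogr. 1 (1998), 139--158.

\bibitem{Gitik} R.~Gitik, \emph{Graphs and separability properties of groups}, J. Algebra 188 (1997), 125--143.

\bibitem{GKM} Y.~Glasner, D.~Kitroser and J.~Melleray, \emph{From isolated subgroups to generic permutation representations}, J. London Math. Soc. (2) 94 (2016), 688--708.

\bibitem{MHall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{PHall} P.~Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{HNN} G.~Higman, B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

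\bibitem{MW} J.~P.~McCammond and D.~T.~Wise, \emph{Coherence, local quasiconvexity, and the perimeter of $2$-complexes}, Geom. Funct. Anal. 15 (2005), 859--927.

\bibitem{Neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{Rips} E.~Rips, \emph{An example of a non-LERF group which is a free product of LERF groups with an amalgamated cyclic subgroup}, Israel J. Math. 70 (1990), 104--110.

\bibitem{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wilson} J.~S.~Wilson, \emph{Embedding theorems for residually finite groups}, Math. Z. 174 (1980), 149--157.

\end{thebibliography}

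\end{document}
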